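\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{{\cal A}}
\newcommand{\p}{\partial}

\title{Which Classical Scalar Field Theories Have\\ Higher Conservation Laws? A Symmetry Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider two-dimensional theories of any number of real scalar fields with a canonical kinetic term and a smooth potential. We prove that, if the fields do not decouple, a single higher local symmetry or conservation law, of any order, forces the theory to be free, sine-Gordon, affine Toda or conformally invariant. This extends the one-field theorem of Zhiber and Shabat. In particular, unless the classical Bukhvostov-Lipatov model decouples, its only local conserved charges are energy, momentum and the Lorentz boost.
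\end{abstract}

\section{Introduction}

The Bukhvostov-Lipatov (BL) model \cite{BL} originated in the study of instantons in the O(3) $\sigma$ model. Its bosonic Lagrangian is
\begin{equation}
{\cal L}=\frac12\sum_{i=1}^2\p_\nu\phi_i\,\p^\nu\phi_i-\mu^2\cos(\lambda_1\phi_1)\cos(\lambda_2\phi_2).
\label{BL}
\end{equation}
The quantum theory is integrable along special curves in the plane of the couplings \cite{quantum}. For the classical theory, Ameduri and Efthimiou \cite{AE} concluded from a Painlev\'e analysis that integrability is lost unless $\lambda_1=\pm\lambda_2$. The link between that test and integrability is conjectural, so their argument does not exclude higher conservation laws. Here we exclude them at all orders, by solving the same problem for every potential.

Let $u$ take values in a connected open set $\Omega\subset\R^N$, and let ${\cal L}=\frac12\p_\nu u\cdot\p^\nu u-V(u)$ with $V$ real and smooth. In suitable light-cone coordinates the equations of motion are
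\begin{equation}
u_{xy}=\nabla V(u).
\label{eom}
\end{equation}
We call $V$ \emph{irreducible} if no subspace other than $0$ and $\R^N$ is invariant under all the Hessians $V''(u)$. This says that no orthogonal change of fields decouples (\ref{eom}). A symmetry or conservation law is \emph{higher} if its characteristic contains derivatives of order at least two. Precise definitions are given in Section~\ref{s2}.

\begin{theorem}\label{main}
For an irreducible $V$ the following are equivalent:
{\rm(a)} Eq.~(\ref{eom}) has a higher symmetry;
{\rm(b)} it has a higher conservation law;
{\rm(c)} up to an additive constant, $V$ falls under one of four cases.
\begin{itemize}
\item {\bf Case I} (free): $N=1$ and $V$ is a polynomial of degree at most two.
\item {\bf Case II} (sine-Gordon): $N=1$ and $V=c\cos(\lambda u+\delta)$.
\item {\bf Case III} (affine Toda): $V=\sum_{i=0}^Nc_ie^{\alpha_i\cdot u}$, where the $c_i$ are real and nonzero, $\alpha_i\in\R^N$, and $(2\alpha_i\cdot\alpha_j/\alpha_i^2)$ is a Cartan matrix of affine type.
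\item {\bf Case IV} (conformal): $\rho\cdot\nabla V=V$ for some $\rho\in\R^N$.
\end{itemize}
For every other irreducible $V$, each symmetry has the form
\begin{equation}
Q=(a+bx)\,u_x+(\tilde a+\tilde by)\,u_y+Gu+h,
\label{point}
\end{equation}
where the numbers $a,b,\tilde a,\tilde b$, the matrix $G$ and the vector $h$ are constant and
\begin{equation}
(b+\tilde b+G)\nabla V=V''\,(Gu+h).
\label{pointcond}
\end{equation}
\end{theorem}

We make no assumption on the form of $V$, on the existence of a vacuum, or on the order of the symmetry, which may depend explicitly on $x$ and $y$.

Let us compare this with earlier work. For $N=1$ the list is that of Zhiber and Shabat \cite{ZS}. For systems, Leznov, Smirnov and Shabat \cite{LSS} introduced the characteristic Lie algebra and selected integrable right-hand sides by imposing finiteness conditions on it. Shabat and Yamilov \cite{SY} showed that a system of exponential form has a complete set of characteristic integrals exactly when its matrix is a Cartan matrix of finite type. Meshkov \cite{M} reduced the search for integrable systems to polynomial symmetries. The conservation laws of Case~III are well known \cite{toda,FF}.

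More recently the problem has been studied through the absence of tree-level particle production \cite{G,DP}. Gabai et al.\ \cite{G} recovered the affine Toda theories for $N=2$ under a genericity assumption, and asked whether other theories of this form exist. Zhong and Zhou \cite{ZZ} derive the $A_N$ Toda potentials on AdS$_2$ from a current of spin three, under the same irreducibility hypothesis as ours. We know of no earlier classification for arbitrary $N$, $V$ and order. From this literature we borrow the operators $X_\alpha$ used below and the idea that Cartan integers arise when their repeated action terminates \cite{LSS,SY,FF}. The new step is to apply them to the fluxes of a single symmetry, and to use those fluxes to decompose an unknown potential.

Section~\ref{s2} fixes the conventions, works out the sine-Gordon example and proves (c)$\Rightarrow$(b)$\Rightarrow$(a). Section~\ref{s3} classifies the potentials that have a symmetry of a special polynomial kind. Section~\ref{s4} reduces arbitrary symmetries to these. We treat the BL model in Section~\ref{s5} and discuss the result in Section~\ref{s6}.

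\section{Higher symmetries and conservation laws}\label{s2}

\subsection{General setting}

Write $u_k=\p_x^ku$ and $v_k=\p_y^ku$ for $k\ge1$. Mixed derivatives are eliminated by (\ref{eom}). A \emph{local function} is a smooth function of $(x,y)\in\R^2$, $u\in\Omega$ and finitely many $u_k,v_k\in\R^N$. From now on $\p_x,\p_y$ act only on the explicit dependence on $x,y$, and $\nabla=\p/\p u$. The total derivative in $y$ is
\[
D_y=\p_y+v_1\cdot\nabla+\sum_{k\ge1}v_{k+1}\cdot\frac{\p}{\p v_k}+\sum_{k\ge1}D_x^{k-1}(\nabla V)\cdot\frac{\p}{\p u_k},
\]
and $D=D_x$ is its mirror image under $x\leftrightarrow y$. A \emph{symmetry} is a vector $Q$ of local functions such that
\begin{equation}
D_xD_yQ=V''Q.
\label{sym}
\end{equation}
It is \emph{higher} if it depends on some $u_k$ or $v_k$ with $k\ge2$.

We use Noether's theorem for normal Lagrangian systems \cite[\S\S4.3, 5.3]{O}. Every local conserved current is equivalent to one whose divergence is $Q\cdot(u_{xy}-\nabla V)$. Its characteristic $Q$ is a symmetry, and the current is trivial if and only if $Q$ vanishes on solutions. The conservation law is higher if $Q$ is. Thus (b)$\Rightarrow$(a).

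Let $\A=\bigoplus\A_k$ be the algebra of complex polynomials in the components of $u_1,u_2,\dots$, graded by giving $u_k$ \emph{weight} $k$. A \emph{chiral symmetry} will mean a nonzero real symmetry with components in $\A_s$ for some $s\ge2$. The dot product on $\C^N$ is bilinear, so that $\alpha^2=\alpha\cdot\alpha$ and $|\alpha|^2=\alpha\cdot\bar\alpha$. Until Section~\ref{s5}, $V$ is irreducible.

\begin{lemma}\label{schur}
A matrix that commutes with every $V''(u)$ is scalar. The only subspaces of $\C^N$ invariant under every $V''(u)$ are $0$ and $\C^N$.
\end{lemma}

\begin{proof}
We may take the matrix real. Its symmetric and antisymmetric parts commute with $V''$ separately. The symmetric part has invariant eigenspaces, so it is scalar. For the same reason the antisymmetric part $C$ has scalar square, so $C$ is zero or invertible. The form $V'''(Ca,b,c)$ is antisymmetric in $a,b$ and symmetric in $b,c$, and therefore vanishes. If $C$ were invertible, $V''$ would be constant, which forces $N=1$ and $C=0$. The second statement follows by applying the first to the Hermitian projector onto the subspace.
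\end{proof}

\subsection{Examples: the sine-Gordon equation and the other listed cases}\label{s22}

Suppose that a real $P\in\A_{s+1}$, $s\ge2$, satisfies $D_yP=DF$ for a function $F$ of $u,u_1,u_2,\dots$. Integration by parts shows that this conservation law has characteristic $Q=\sum_k(-D)^{k-1}\p P/\p u_k$. This is a chiral symmetry unless $P\in D\A$.

In Cases I and II we have $V'''=\tau V'$ with $\tau=0$ or $\tau=-\lambda^2$. The density $P=-\frac12u_2^2-\frac\tau8u_1^4$ is conserved, because
\[
Q=u_3-\tfrac\tau2u_1^3,\qquad QV'=D\bigl(u_2V'-\tfrac12u_1^2V''\bigr).
\]
In the sine-Gordon case the last identity holds for each exponential $e^{\alpha u}$, $\alpha=\pm i\lambda$, separately:
\[
\alpha Q\,e^{\alpha u}=D\bigl(\Theta(\alpha)e^{\alpha u}\bigr),\qquad \Theta(\alpha)=\alpha u_2-\tfrac12\alpha^2u_1^2 .
\]
The two exponents have different fluxes $\Theta$. We will find in general that exponents $\alpha,\beta$ with different fluxes obey $2\alpha\cdot\beta=-m\alpha^2$ for an integer $m\ge0$. In this example $m=2$.

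For Case III we quote the following result \cite{toda,FF}. For every affine Cartan matrix there are homogeneous $P\in\A\setminus D\A$ of arbitrarily large weight that are conserved for each of the potentials $e^{\alpha_i\cdot u}$. The condition is real and linear in $V$, so $P$ may be taken real and is conserved for any $c_i$.

Finally, suppose that a real nonconstant homogeneous $T\in\A$ satisfies $D_yT=0$. Then $P=T^3$ is conserved. It is not a total derivative, since it is nonlinear in its highest $u_k$. Hence there is a chiral symmetry. In Case IV one can take $T=\frac12u_1^2-\rho\cdot u_2$.

This proves (c)$\Rightarrow$(b), and shows that every listed potential has a chiral symmetry.

\section{Potentials with a chiral symmetry}\label{s3}

We fix a chiral symmetry $Q$ of weight $s$ and prove that $V$ is on the list. The left side of (\ref{sym}) lies in the span of the values of $Q$. Since $Q$ does not depend on $u$, this span is invariant under every $V''(u)$, so it is $\R^N$. Thus
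\begin{equation}
\beta\cdot Q\ne0\qquad\mbox{for all }\beta\in\C^N\setminus\{0\}.
\label{span}
\end{equation}

\subsection{The fluxes and their recurrence relations}

For a smooth complex function $W$ on $\Omega$ put $Y_W=\sum_kD^{k-1}(\nabla W)\cdot\p/\p u_k$. This derivation lowers the weight by one. We call $W$ \emph{admissible} if
\begin{equation}
DY_WQ=W''Q .
\label{adm}
\end{equation}
For $W=V$ this is (\ref{sym}). Collecting monomials in the $u_k$ turns (\ref{adm}) into a linear system with constant coefficients for $W$. Derivatives of admissible functions are therefore admissible.

We pass to symbols by replacing $\nabla$ with a vector $\xi$ of indeterminates. Then $D$ becomes $D_\xi=D+\xi\cdot u_1$, and $Y_W$ becomes the derivation $X_\xi$ defined by $X_\xi u_k=\xi\,D_\xi^{k-1}(1)$. On $\A$ one has
\begin{equation}
X_\xi D_\eta=D_{\xi+\eta}X_\xi+\xi\cdot\eta,\qquad Y_WD_\eta=D_\eta Y_W+\eta\cdot\nabla W .
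\label{comm}
\end{equation}
For $\eta=0$ these are checked on the generators $u_k$, and the general case follows from the Leibniz rule. For $\beta\in\C^N$ we have $D_\beta=e^{-\beta\cdot u}De^{\beta\cdot u}$. Hence the kernel of $D_\beta$ on $C^\infty(\Omega)\otimes\A$ is $\C e^{-\beta\cdot u}$. In particular $D_\beta$ is injective in positive weight, and on all of $\A$ if $\beta\neq0$.

The injection $D:\A_{s-1}\to\A_s$ preserves the ordinary degree of polynomials, so it has a real left inverse $\sigma$ that does too. The operator $\sigma D_\xi-1$ raises the degree and is therefore nilpotent on $\A_{s-1}$. Thus $\sigma_\xi=(\sigma D_\xi)^{-1}\sigma$ is a left inverse of $D_\xi$ that is polynomial in $\xi$. We define the \emph{flux}
\[
\Theta(\xi)=\sigma_\xi(\xi\cdot Q)\in\C[\xi]\otimes\A_{s-1}.
\]
Modulo the ideal of polynomials $p$ with $p(\nabla)V=0$, Eq.~(\ref{sym}) says that $D_\xi X_\xi Q\equiv\xi\,(\xi\cdot Q)$. Applying $\sigma_\xi$ gives $X_\xi Q\equiv\xi\,\Theta$. Substituting this back gives $\xi\,(D_\xi\Theta-\xi\cdot Q)\equiv0$. Now let
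\[
I=\{p\in\C[\xi]:\ p(\nabla)V\mbox{ is constant}\},\qquad K=\C[\xi]/I .
\]
We have shown that, with coefficients in $K$,
\begin{equation}
D_\xi\Theta(\xi)=\xi\cdot Q,\qquad X_\xi Q=\xi\,\Theta(\xi).
\label{flux}
\end{equation}
Let $\Lambda\subset\C^N$ be the zero set of $I$. It is closed under complex conjugation, and identities in $K$ can be evaluated at its points. We have $\Theta(0)=0$, while (\ref{span}) and (\ref{flux}) give $\Theta(\alpha)\ne0$ for $\alpha\in\Lambda\setminus\{0\}$.

\begin{lemma}\label{string}
Let $\alpha\in\Lambda\setminus\{0\}$ and $\Delta=\Theta(\xi)-\Theta(\alpha)$. Then, in $K\otimes\A$,
\begin{align}
&D_{\xi+\alpha}X_\alpha\Delta=-(\alpha\cdot\xi)\Delta,\label{first}\\
&\prod_{m=0}^{s-1}\bigl(2\alpha\cdot\xi+m\alpha^2\bigr)\;\Delta=0.\label{prod}
\end{align}
\end{lemma}

\begin{proof}
Apply $X_\alpha$ to the first equation in (\ref{flux}), and use (\ref{comm}) and $X_\alpha Q=\alpha\Theta(\alpha)$. The result is $D_{\xi+\alpha}X_\alpha\Theta(\xi)=-(\alpha\cdot\xi)\Delta$. At $\xi=\alpha$ this gives $X_\alpha\Theta(\alpha)=0$, and (\ref{first}) follows. Repeated application of $X_\alpha$ gives, by (\ref{comm}) and induction,
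\[
D_{\xi+(m+1)\alpha}X_\alpha^{m+1}\Delta=-\tfrac{m+1}2\bigl(2\alpha\cdot\xi+m\alpha^2\bigr)X_\alpha^m\Delta .
\]
Since $\Delta$ has weight $s-1$, we have $X_\alpha^s\Delta=0$. Descending from $m=s-1$ to $m=0$ yields (\ref{prod}).
\end{proof}

We need a second recurrence to exclude complex exponents. Its proof is modelled on the usual raising and lowering argument for $sl_2$.

\begin{lemma}\label{pos}
Let $\alpha,\beta\in\Lambda$ satisfy $\alpha^2=\beta^2$. If $g=\alpha\cdot\beta$ and $\kappa=\alpha^2+g$ are real and positive, then $\Theta(\alpha)=\Theta(\beta)$.
\end{lemma}

\begin{proof}
Put $\Delta=\Theta(\beta)-\Theta(\alpha)$. By (\ref{first}), used for $\alpha$ and for $\beta$, the operator $D_{\alpha+\beta}$ maps both $X_\alpha\Delta$ and $X_\beta\Delta$ to $-g\Delta$. Since $\kappa>0$ we have $\alpha+\beta\ne0$, so $X_\alpha\Delta=X_\beta\Delta$.

Let $H_0$ be a line spanned by a symbol $r$. For $k\ge1$ let $H_k$ have as a basis the words $w$ of length $k-1$ in the letters $\alpha,\beta$. Let $\gamma(w)$ be $\alpha+\beta$ plus the sum of the letters of $w$. For a letter $a$, define $e_a:H_k\to H_{k+1}$ by $e_ar=\emptyset$ (the empty word) and $e_aw=aw$. Define $f:H_{k+1}\to H_k$ by
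\[
f\emptyset=g\,r,\qquad f(aw)=e_afw+\bigl(a\cdot\gamma(w)\bigr)w .
\]
Because $X_\alpha\Delta=X_\beta\Delta$, there is a linear map $\Phi$ into $\A$ with $\Phi r=\Delta$ and $\Phi e_a=X_a\Phi$. Induction on the length of $w$, using (\ref{comm}), gives
\begin{equation}
D_{\gamma(w)}\Phi w=-\Phi fw .
\label{words}
\end{equation}

Put $e=e_\alpha+e_\beta$. Then $fe=2g$ on $H_0$, and $fe=ef+(k+1)\kappa$ on $H_k$ for $k\ge1$. Each nonzero eigenvalue of $ef$ on $H_k$ is an eigenvalue of $fe$ on $H_{k-1}$. By induction all eigenvalues of $fe$ are positive, so $f:H_{k+1}\to H_k$ is onto for every $k$. By (\ref{words}), $\Phi H_{k+1}=0$ then implies $\Phi H_k=0$. But $\Phi H_s=0$ by weight. Hence $\Delta=0$.
\end{proof}

\subsection{Decomposition of the potential}

For each $\alpha\in\Lambda\setminus\{0\}$ there is a polynomial $p_\alpha$ with
\begin{equation}
p_\alpha(\alpha)\ne0,\qquad p_\alpha(\xi)\bigl(\Theta(\xi)-\Theta(\alpha)\bigr)=0\quad\mbox{in }K\otimes\A .
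\label{local}
\end{equation}
If $\alpha^2\ne0$, take the product in (\ref{prod}). If $\alpha^2=0$, use (\ref{prod}) for $\bar\alpha$. The product is then $(2\bar\alpha\cdot\xi)^s$, which is nonzero at $\alpha$, and evaluation at $\alpha$ shows that $\Theta(\bar\alpha)=\Theta(\alpha)$.

By Hilbert's basis theorem, finitely many of the sets $\{p_\alpha\neq0\}$ cover $\Lambda\setminus\{0\}$. So $\Theta$ takes finitely many values $\theta$ on $\Lambda$. Its level sets $\Lambda_\theta$ partition $\Lambda$ into algebraic subsets. Such a partition corresponds to orthogonal idempotents $\epsilon_\theta\in K$ with sum $1$, where $\epsilon_\theta$ equals $1$ on $\Lambda_\theta$ and $0$ on the rest of $\Lambda$. Accordingly
\[
V=\sum_\theta V_\theta+{\rm const},\qquad V_\theta=\epsilon_\theta(\nabla)V .
\]
Each $V_\theta$ is admissible, nonconstant and defined up to a constant. The function $p(\nabla)V_\theta$ is constant exactly when $\epsilon_\theta p=0$ in $K$.

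If the value $0$ occurs, then $\Lambda_0=\{0\}$. By the Nullstellensatz the components of $\epsilon_0\xi$ are nilpotent, so $V_0$ is a polynomial. If it does not occur we set $V_0=0$.

Now let $\theta\ne0$. The $p_\alpha$ with $\alpha\in\Lambda_\theta$ have no common zero on $\Lambda_\theta$, so they generate the unit ideal of $\epsilon_\theta K$. Thus (\ref{local}) gives $\epsilon_\theta(\Theta-\theta)=0$. Introduce the affine subspace
\[
L_\theta=\{\beta\in\C^N:\ D_\beta\theta=\beta\cdot Q\}
\]
and its linear span $E_\theta$. The set $L_\theta$ contains $\Lambda_\theta$. It does not contain $0$, because $D\theta\ne0$. Any affine function $\ell$ vanishing on $L_\theta$ is a linear combination of the coefficients of $D_\xi\theta-\xi\cdot Q$. By (\ref{flux}), $\ell(\nabla)V_\theta$ is therefore constant.

Choose $\rho\in\C^N$, depending on $\theta$, with $\rho\cdot\beta=1$ on $L_\theta$. We can fix the constant in $V_\theta$ so that $\rho\cdot\nabla V_\theta=V_\theta$. With this normalization, a function $p(\nabla)V_\theta$ that is constant must vanish. We obtain
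\begin{equation}
\nabla V_\theta\in E_\theta,\qquad Y_{V_\theta}Q=\theta\,\nabla V_\theta,\qquad Y_{V_\theta}\theta=0 .
\label{Vtheta}
\end{equation}
The first relation comes from the linear functions $\ell$, and the second from (\ref{flux}). For the third, apply $Y_{V_\theta}$ to $D_\beta\theta=\beta\cdot Q$ with $\beta\in L_\theta$. This gives $D_\beta Y_{V_\theta}\theta=0$, so $Y_{V_\theta}\theta=ce^{-\beta\cdot u}$. The operator $\rho\cdot\nabla$ acts as $+1$ on the left side and as $-1$ on the right side, so $c=0$.

\subsection{Nonpolynomial potentials}

Suppose that some nonzero value $\theta$ occurs. We proceed in three steps.

\medskip\noindent
$\bullet$~{\bf Step 1: there is no polynomial part.} Let $\beta\in L_\theta$. We claim that $\beta\cdot\nabla W=0$ for every admissible polynomial $W$. Take a counterexample of least degree. Its derivatives satisfy the claim, so $\beta\cdot\nabla W=c$ is a nonzero constant. Then (\ref{adm}) gives $Y_W(\beta\cdot Q)=0$. Applying $Y_W$ repeatedly to $D_\beta\theta=\beta\cdot Q$, we find
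\[
D_\beta Y_W^{m+1}\theta=-(m+1)\,c\,Y_W^m\theta,\qquad Y_W^{m+1}\theta\in\A .
\]
At each stage the second statement follows from the first, and allows (\ref{comm}) to be used again. Indeed, the components of $\nabla Y_W^{m+1}\theta$ are polynomial in $u$ and lie in the kernel of $D_\beta$, so they vanish. Since $Y_W^s\theta=0$, descending in $m$ gives $\theta=0$. This contradiction proves the claim.

Let $E$ be the sum of the $E_\theta$ over $\theta\neq0$. By the claim $E\perp\nabla V_0$, so $V_0''E=0$. By (\ref{Vtheta}) every other $V_\theta''$ maps into $E$. Lemma~\ref{schur} gives $E=\C^N$, so $V_0$ is constant.

\medskip\noindent
$\bullet$~{\bf Step 2: some $L_\theta$ has more than one point.} The difference $\delta\neq0$ of two of its points satisfies $\delta\cdot Q=\theta\,(\delta\cdot u_1)$. Suppose that $\theta'$ is another value of the flux, and put $Y=Y_{V_{\theta'}}$. By (\ref{Vtheta}),
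\[
Y\bigl[(\theta-\theta')(\delta\cdot u_1)\bigr]=\delta\cdot YQ-\theta'\,\delta\cdot\nabla V_{\theta'}=0 .
\]
At a fixed $u$, $Y$ is a derivation of $\A$ that lowers the weight. If it annihilates a nonzero product $F_1F_2$, it annihilates both factors. To see this, take $m_i$ maximal with $Y^{m_i}F_i\ne0$, and note that $Y^{m_1+m_2}(F_1F_2)\ne0$ by the Leibniz rule. Hence $Y\theta=Y\theta'=0$ at every $u$.

Now apply $Y$ to $D_\beta\theta=\beta\cdot Q$. We get $(\beta\cdot\nabla V_{\theta'})(\theta-\theta')=0$ for all $\beta\in L_\theta$. So $E_\theta\perp\nabla V_{\theta'}$ for every $\theta'\ne\theta$, and $E_\theta$ is invariant under $V''$. Therefore $E_\theta=\C^N$, and no other value $\theta'$ occurs. It follows that $\rho\cdot\nabla V=V+{\rm const}$, and taking real parts gives Case~IV. Since $L_\theta$ spans $\C^N$, we also obtain
\begin{equation}
Q=\theta\,u_1+\rho\,D\theta,\qquad D_y\theta=0 .
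\label{conf}
\end{equation}

\medskip\noindent
$\bullet$~{\bf Step 3: every $L_\theta$ is a single point.} If $L_\theta=\{\alpha\}$, then $\nabla V_\theta=\alpha V_\theta$. So, up to a constant, $V=\sum c_ie^{\alpha_i\cdot u}$ is a finite sum with $c_i\ne0$, $\alpha_i\neq0$ and distinct fluxes $\Theta(\alpha_i)$. By Lemma~\ref{schur}, the $\alpha_i$ span $\C^N$ and cannot be divided into two mutually orthogonal sets. Eq.~(\ref{prod}) gives
\begin{equation}
2\alpha_i\cdot\alpha_j=-m_{ij}\,\alpha_i^2,\qquad m_{ij}\in\{0,1,2,\dots\}\qquad(i\ne j).
\label{cartan}
\end{equation}

Suppose first that all $\alpha_i$ are real. Then the $c_i$ are real, and $a_{ij}=2\alpha_i\cdot\alpha_j/\alpha_i^2$ is an indecomposable generalized Cartan matrix of rank $N$. By \cite[Theorem 4.3]{K} there are three possibilities: the matrix is of finite type and invertible; it is of affine type and corank one; or there are $n_j>0$ with $\sum_ja_{ij}n_j<0$ for all $i$. The last would give $(\sum n_j\alpha_j)^2<0$, which is impossible. Affine type is Case~III. In finite type the $\alpha_i$ form a basis, so we can solve $\rho\cdot\alpha_i=1$ and are in Case~IV.

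Suppose next that an exponent $\alpha$ is not real. Then $\bar\alpha$ is another exponent, and (\ref{cartan}) gives $2|\alpha|^2=-m\alpha^2$. So $\alpha^2$ is real and negative. For the pair $\alpha,\bar\alpha$ the constants of Lemma~\ref{pos} are $g=|\alpha|^2$ and $\kappa=2|{\rm Re}\,\alpha|^2$. The two fluxes differ, so ${\rm Re}\,\alpha=0$ and $\bar\alpha=-\alpha$. Using (\ref{cartan}) for both $\alpha$ and $-\alpha$ shows that any further exponent is orthogonal to them. Hence there is none, $N=1$, and we are in Case~II.

\subsection{Polynomial potentials}

It remains to treat a polynomial $V$. If its degree is at most two, $V''$ is constant, so $N=1$ and we are in Case~I. Otherwise some derivative of $V$ (possibly $V$ itself) is an admissible real polynomial $W$ of degree exactly three. We show that this is impossible.

Let $b$ maximize $W'''(b,b,b)$ on the unit sphere. The Hessian $S$ of $U=b\cdot\nabla W$ is constant and satisfies $Sb=\nu b$ with $\nu>0$. Both $U$ and $b\cdot\nabla U=\nu\,b\cdot u+{\rm const}$ are admissible. Writing $q=b\cdot Q$, we get from (\ref{adm})
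\begin{equation}
DY_Uq=\nu q,\qquad\Bigl(b\cdot\frac{\p}{\p u_1}\Bigr)Q=0 .
\label{poly}
\end{equation}

Every solution $q\in\A_k$, $k\ge1$, of the first equation is linear. This is clear for $k=1$. For $k\ge2$ we have $D\nabla Y_Uq=0$, so $Y_Uq\in\A_{k-1}$. By (\ref{comm}) it solves the same equation, so it is linear by induction. Then $q=DY_Uq/\nu$ is linear too.

Thus $b\cdot Q=a\cdot u_s$, where $Sa=\nu a$ by (\ref{poly}) and $a\ne0$ by (\ref{span}). The component of (\ref{adm}) along $b$ reads $D^s(a\cdot\nabla W)=b\cdot W''Q$. Apply $b\cdot\p/\p u_1$ to it. The right side vanishes by (\ref{poly}). The left side becomes
\[
s\,D^{s-1}(a\cdot\nabla U)=s\,\nu\,a\cdot u_{s-1}\ne0,
\]
a contradiction. We conclude that $V$ has a chiral symmetry if and only if it is on the list.

\section{Potentials without a chiral symmetry}\label{s4}

Now let $V$ be off the list. It has no chiral symmetry and, by $x\leftrightarrow y$, no mirror image of one. We prove that every symmetry has the form (\ref{point}), which completes the proof of Theorem~\ref{main}. Reductions to polynomial symmetries go back to \cite{ZS,M}. We give a full argument that covers explicit dependence on $x$ and $y$. Everything in this section is real.

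For a constant number $c$ and a constant vector $h$,
\begin{equation}
c\,\nabla V=V''h\quad\mbox{implies}\quad c=0,\ h=0 .
\label{star}
\end{equation}
Indeed, $c\ne0$ would give Case~IV. If $c=0$ and $h\ne0$, irreducibility would give $N=1$ and Case~I.

\subsection{Every symmetry is polynomial}

Give $y$ weight one, and keep weight $k$ for $u_k$.

\begin{lemma}\label{integrate}
Let $F$ be a local function and $w\ge0$ an integer. Suppose that $D_yF$ is a polynomial in $y,u_1,u_2,\dots$ of weight less than $w$, with coefficients depending on $x$ and $u$. Then $F$ is such a polynomial of weight at most $w$, with coefficients depending only on $x$.
\end{lemma}

\begin{proof}
If $v_m$ were the highest of $v_0=u,v_1,v_2,\dots$ on which $F$ depends, then $D_yF$ would depend on $v_{m+1}$. So $F=F(x,y,u_1,\dots,u_n)$. Treat $x$ as a parameter. For each fixed $u\in\Omega$, $D_y$ acts as the polynomial vector field $Z_u=\p_y+Y_V$ in the variables $y,u_1,\dots,u_n$. With ${\cal E}=y\p_y+\sum k\,u_k\cdot\p/\p u_k$ we have $[Z_u,{\cal E}]=Z_u$.

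First, a polynomial annihilated by all $Z_u$ is constant. Otherwise take a homogeneous one, $T$, of least positive weight. Then $\p_yT$ is constant, so $T=cy+T_0$ with $T_0\in\A$ nonconstant. The element $DT_0\in\A$ is nonconstant and satisfies $D_yDT_0=0$. By Section~\ref{s22} it would produce a chiral symmetry.

Next, the same holds for smooth functions. Let $\mathfrak g$ be the Lie algebra generated by the $Z_u$. The polynomial one-forms vanishing on $\mathfrak g$ form a graded space, stable under the Lie derivatives along the $Z_u$. Suppose it contains a nonzero form, and take a homogeneous one $\omega$ of least weight. Its Lie derivatives then vanish. Since $dy(Z_u)=1$, we can write
\[
\omega=\omega_0\,dy+\sum_{k=1}^m\omega_k\cdot du_k,\qquad m\ge1,\quad\omega_m\ne0 .
\]
The coefficient of $du_m$ in the Lie derivative is $Z_u\omega_m$, so $\omega_m$ is constant. Then $\omega({\cal E})$ is a nonconstant polynomial, since $u_m$ enters it only through $m\,\omega_m\cdot u_m$. But $Z_u(\omega({\cal E}))=\omega([Z_u,{\cal E}])=0$, a contradiction. Hence $\mathfrak g$ has full rank over the rational functions and spans the tangent space on a dense set. Its smooth invariants are therefore constant.

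Finally,
\[
Z_u\prod_{j=1}^w({\cal E}-j)F=\prod_{j=0}^{w-1}({\cal E}-j)\,Z_uF=0,
\]
so $\prod_{j=0}^w({\cal E}-j)F=0$. Thus $F$ is a sum of smooth homogeneous functions of weights $0,\dots,w$. By Taylor's formula at the origin these are polynomials.
\end{proof}

Let $Q$ be a symmetry that does not depend on $u_k$ for $k>n$. Put $A_k=\p Q/\p u_k$ and $B_k=\p(D_yQ)/\p u_k$. Differentiating (\ref{sym}) and the definition of $D_yQ$ gives, for $k\ge1$,
\[
B_k=V''A_{k+1}-DB_{k+1},\qquad D_yA_k=B_k-\sum_{j>k}\binom{j-1}{k}A_j\,D^{j-1-k}V'' .
\]
We descend from $k=n$, where $B_n=0$. At each stage $B_k$ and $D_yA_k$ are polynomials of weight less than $n-k$, with coefficients depending on $x$ and $u$. By Lemma~\ref{integrate}, $A_k$ is a polynomial of weight at most $n-k$, with coefficients depending only on $x$. Together with the mirror argument this gives
\[
Q=Q^+(x,y,u_1,u_2,\dots)+Q^-(x,y,v_1,v_2,\dots)+g(x,y,u).
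\]
Here $Q^+$ is polynomial in $y$ and the $u_k$, $Q^-$ is polynomial in $x$ and the $v_k$, and both vanish when all $u_k,v_k$ do. The only term of (\ref{sym}) containing both $u_1$ and $v_1$ is $g''(u_1,v_1)$. Hence $g=G(x,y)u+h(x,y)$.

To control the dependence on $x$ and $y$, note that $\p_x$ and $\p_y$ map symmetries to symmetries. If $Q^+=0$, the coefficient of $u_1$ in (\ref{sym}) gives $\p_yG=0$. So for large $k$ the symmetry $R=\p_y^kQ$ depends only on $x$, $y$ and the $v_j$. For large $l$ the symmetry $\p_x^lR$ is a function $h(x,y)$, with $h_{xy}=V''h$. The span of its values is invariant under $V''$, and $V''$ is constant on that span. Since Case~I is excluded, $h=0$. Thus $R$ is polynomial in $x$.

The leading coefficient of $R$ in $x$ is a symmetry depending only on $y$ and the $v_j$. At each fixed $y$, its part of top weight in the $v_j$ solves (\ref{sym}), so this weight is at most one. The leading coefficient is therefore $A(y)v_1+h(y)$, and (\ref{sym}) reads $[A,V'']=0$, $A'\nabla V=V''h$. By Lemma~\ref{schur} and (\ref{star}), $A$ is constant and $h=0$. So $\p_y$ lowers the degree of $R$ in $x$. Repeating the argument, some power of $\p_y$ annihilates $Q$. The same holds for $\p_x$. Hence $Q$ is polynomial in all its variables.

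\subsection{The possible spins}

Assign \emph{spin} $k$ to $u_k$, $-k$ to $v_k$, $1$ to $y$, $-1$ to $x$ and $0$ to $u$. Eq.~(\ref{sym}) preserves spin, so we may assume that $Q$ is homogeneous. We first consider positive spin and no explicit $x$.

\medskip\noindent
$\bullet$~{\bf Spin one.} The leading coefficient of $Q$ in $y$ is a symmetry. It cannot be a mirror chiral symmetry, and if it is linear in $v_1$ it is a multiple of $v_1$ by Lemma~\ref{schur}. Hence $Q=Au_1+y(Gu+h)+\frac c2y^2v_1$ with constant coefficients and scalar $c$. Eq.~(\ref{sym}) becomes
\begin{equation}
G=[V'',A],\qquad(c+G)\nabla V=V''\,(Gu+h).
\label{spin1}
\end{equation}
Differentiating the second equation gives
\begin{equation}
cV''+[G,V'']=V'''(Gu+h,\cdot,\cdot).
\label{spin1d}
\end{equation}
The antisymmetric part of (\ref{spin1d}) says that $G+G^T$ commutes with $V''$. Since ${\rm tr}\,G=0$, Lemma~\ref{schur} gives $G^T=-G$. Transposing $G=[V'',A]$ now shows that $A-A^T$ commutes with $V''$, so $A$ is symmetric.

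Because $G$ is constant, $A$ commutes with all derivatives of $V''$, and hence with the right side of (\ref{spin1d}). Commuting (\ref{spin1d}) with $A$ and using the Jacobi identity, we find
\[
[V'',\,cA+C]=0,\qquad C=[A,G].
\]
So $cA+C$ is scalar. Since ${\rm tr}\,C={\rm tr}\,AC=0$, we get ${\rm tr}\,C^2=0$, and $C=0$ because it is symmetric. Then ${\rm tr}\,G^2={\rm tr}([V'',A]G)={\rm tr}(V''C)=0$, so $G=0$. By (\ref{spin1}), Lemma~\ref{schur} and (\ref{star}), $Q$ is a multiple of $u_1$.

\medskip\noindent
$\bullet$~{\bf Spin two.} Now $\p_yQ=cu_1$, so $Q=cyu_1+Au_2+\frac12B(u_1,u_1)$ with $B$ symmetric and bilinear. The coefficient of $u_2$ in (\ref{sym}) gives
\[
c+AV''+B(\nabla V,\cdot)=V''A .
\]
The trace of this equation is $Nc+b\cdot\nabla V=0$ for a constant vector $b$. Hence $V''b=0$. By (\ref{star}) we get $b=0$, and so $c=0$. As there is no chiral symmetry, $Q=0$.

\medskip\noindent
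$\bullet$~{\bf Higher spin.} By induction $\p_yQ=0$. Again $Q=0$, since there is no chiral symmetry.

\medskip
Now let $Q\ne0$ have spin $s\ge1$ and degree $d$ in $x$. Then $\p_x^dQ$ is a nonzero symmetry of spin $s+d$ with no explicit $x$. So $s=1$, $d=0$, and $Q$ is a multiple of $u_1$. Likewise the symmetries of negative spin are the multiples of $v_1$. At spin zero we have $\p_xQ=bu_1$ and $\p_yQ=\tilde bv_1$, so $Q=bxu_1+\tilde byv_1+Gu+h$. Substitution in (\ref{sym}) gives (\ref{pointcond}). Theorem~\ref{main} is proved.

\section{Application to the Bukhvostov-Lipatov model}\label{s5}

With $u=(\phi_1,\phi_2)$ and $k_\pm=(\lambda_1,\pm\lambda_2)$, the potential in (\ref{BL}) is
\[
V=\frac{\mu^2}2\bigl(\cos(k_+\cdot u)+\cos(k_-\cdot u)\bigr),\qquad\mu\ne0 .
\]
If $\lambda_1\lambda_2(\lambda_1^2-\lambda_2^2)=0$, the model splits into sine-Gordon and free fields. For all other couplings we can list every local conservation law.

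\begin{theorem}\label{BLthm}
Let $\lambda_1,\lambda_2$ be real with $\lambda_1\lambda_2(\lambda_1^2-\lambda_2^2)\ne0$. The symmetries of the classical BL model are the linear combinations of $u_x$, $u_y$ and $xu_x-yu_y$. Modulo trivial currents, its local conservation laws form a three-dimensional space, spanned by energy, momentum and the boost.
\end{theorem}

\begin{proof}
The Hessians of $V$ span the same space as $k_+k_+^T$ and $k_-k_-^T$. An invariant line would be parallel or orthogonal to each of $k_\pm$. These two vectors are neither parallel nor orthogonal, so $V$ is irreducible.

Cases I and II require $N=1$. A potential of Case~III grows exponentially along $\alpha_0$. In Case~IV one has $V(u+t\rho)=e^tV(u)$. Our potential is bounded and nonconstant, so it is not on the list, and every symmetry has the form (\ref{point}). Eq.~(\ref{pointcond}) reads
\[
\sum_\pm(b+\tilde b+G)k_\pm\sin(k_\pm\cdot u)=\sum_\pm k_\pm\,\bigl[k_\pm\cdot(Gu+h)\bigr]\cos(k_\pm\cdot u).
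\]
The four trigonometric functions are linearly independent over the polynomials. Hence $G=0$, $h=0$ and $\tilde b=-b$. The three remaining symmetries are the characteristics of the Poincar\'e currents, and a conservation law is determined by its characteristic.
\end{proof}

The growth argument applies much more widely. For $N\ge2$, no irreducible potential on $\R^N$ of subexponential growth has a higher symmetry or conservation law. This includes all irreducible polynomial and periodic potentials.

\section{Discussion}\label{s6}

Theorem~\ref{BLthm} establishes the conclusion of \cite{AE} without the Painlev\'e conjecture, and in a stronger form: not even one extra local charge exists. By Theorem~\ref{main}, the only nonconformal theories of two or more irreducibly coupled real fields of the form (\ref{eom}) that have a higher charge are the affine Toda theories. This answers the question of \cite{G} when integrability is understood as the existence of a higher local charge. We have not shown that the absence of tree-level particle production implies such a charge.

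Case~IV contains an arbitrary function of $N-1$ variables, and membership in it should not be read as integrability. For a nonconstant potential of this kind that is not a Toda potential of finite type, Section~\ref{s3} shows that every chiral symmetry has the form (\ref{conf}). It is then only a conformal transformation whose parameter depends on the field.

The reality of $V$ and the positivity of the kinetic term are used throughout. Complex couplings and indefinite kinetic terms, such as those of the hyperbolic Toda theories \cite{GIM}, are not covered. Nor do the results constrain nonlocal charges, or the quantum charges that the BL model has at special couplings \cite{quantum}.

\end{document}
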